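\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assume}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ms}{\mathscr}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\eu}{eu}

\title[Parity sheaves on graded Lie algebras]
{Parity sheaves on graded Lie algebras:\\ a short unconditional proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

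\begin{abstract}
Let $\mf g_n$, $n\ne0$, be a weight space for a cocharacter of a complex
connected reductive group. Chatterjee showed that, in pretty good
characteristic, the parity sheaves on $\mf g_n$ exist and are summands of
complexes induced from cuspidal pairs, provided that two conjectures about
the nilpotent cone hold. We prove this by a single induction on the group,
which needs neither conjecture. One of the two, Mautner's cleanness
conjecture, comes out as a corollary.
\end{abstract}
\maketitle

\section{Introduction}

Fix a complex connected reductive group $G$, a cocharacter
$\chi:\mb C^\times\to G$ and an integer $n\neq0$. The centralizer $G_0$ of
$\chi$ has finitely many orbits on the weight space $\mf g_n$ of $\chi$ in
$\mf g=\operatorname{Lie}G$. Given a field $\Bbbk$, write $\ms I(\mf g_n)$ for
the set of pairs $(\mc O,\mc L)$ made of an orbit and an irreducible
equivariant $\Bbbk$-local system on it. In characteristic $0$, Lusztig
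\cite{Lu3} proved that each $\mc{IC}(\mc O,\mc L)$ is, up to shift, a summand
of a complex induced from a cuspidal pair. Chatterjee \cite{Ch} found the
modular form of this statement, in which the parity sheaves
$\mc E(\mc O,\mc L)$ of \cite{JMW} replace the simple perverse sheaves.

\begin{theorem}\label{main}
Suppose that the characteristic $\ell$ of $\Bbbk$ is a pretty good prime for
$G$ and that $\Bbbk$ is big enough for $G$.
\begin{enumerate}
\item Every cuspidal pair $(\mc O,\mc L)\in\ms I(\mf g_n)$ is clean, and
$\mc{IC}(\mc O,\mc L)=\mc E(\mc O,\mc L)$.
\item The parabolic induction of a parity complex is a parity complex.
\item For every $(\mc O,\mc L)\in\ms I(\mf g_n)$, the parity sheaf
$\mc E(\mc O,\mc L)$ exists. Up to shift, it is a direct summand of the
complex induced from a cuspidal pair on some Levi subalgebra.
\end{enumerate}
\end{theorem}

In \cite{Ch} this is proved under two further hypotheses about nilpotent
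cones. One is Mautner's conjecture that $0$-cuspidal pairs are clean. The other
is that their parabolic inductions are parity complexes. The proof there
carries these properties over to $\mf g_n$. It uses
$\mb C^\times$-localization with modular coefficients, Slodowy slices, sheaves
with integral coefficients, Lusztig's results on rigid gradings, and tables of
centralizers.

The proof below assumes neither conjecture and has no modular information to
carry over. It is one induction on $\dim G$, built on three observations.
\begin{itemize}
\item At a point of $\mf g_n$ that is not a distinguished nilpotent element,
the stalk and the costalk of any complex are stalks of proper parabolic
restrictions. So the induction takes care of these points.
\item The remaining points form at most one orbit, which is open. The Chern
classes of the adjoint representation act by zero on this orbit, and have no
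common kernel on any other. This forces each local system on the open orbit to
occur in induced complexes in degrees of one parity only.
\item Its multiplicity is then, up to sign, an Euler characteristic, which
does not depend on the coefficients.
\end{itemize}
The substantial outside inputs are Lusztig's characteristic $0$ theorems on the
ungraded nilpotent cone (Theorem~\ref{char0}), which \cite{Ch} also needs, and
Borel's theorem on torsion in classifying spaces. We use no result of
\cite{Ch} and no sheaf-theoretic result of \cite{Lu3}.

Several ingredients are borrowed. The parabolic subgroup attached to a graded
$\mf{sl}_2$-triple and the Mackey filtration are due to Lusztig \cite{Lu3}.
The comparison of Euler characteristics with the nilpotent cone appears in
\cite{Ch}, following \cite{Lu3}. Reduction to distinguished elements goes back
to \cite{DLP}, and the use of characteristic classes to break up a long exact
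sequence to \cite{AB}. Inductions of a similar shape are familiar for quiver
Hecke algebras \cite{BKM}. For Dynkin quivers, parity sheaves were constructed
in \cite{Ma}, and for odd vanishing in characteristic $0$ see also
\cite[\S14]{LY}. The step that appears to be new is the second observation,
together with its use to prove cleanness.

\subsection{Outline}
Section~\ref{background} fixes definitions and states the results we quote.
Sections~\ref{stab} and~\ref{indres} contain three lemmas each.
Theorem~\ref{main} is proved in Section~\ref{existence}.
Section~\ref{examples} gives an example and deduces Mautner's conjecture.

\section{Background}\label{background}

Replacing $\chi$ by $\chi^{-1}$ if necessary, we take $n>0$. Let $Z$ be the
centre of $G$. For a subgroup $H\subset G$, put $H_0=H\cap G_0$, let $H^x$ be
the stabilizer of $x\in\mf g$, and put $A_H(x)=H^x/(H^x)^\circ$. Write
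$D(\mf g_n)$ for the equivariant derived category $D^b_{G_0}(\mf g_n,\Bbbk)$ of
\cite{BL}. The letter $j$ denotes the inclusion of the orbit under discussion.
An irreducible local system $\mc L$ on an orbit $\mc O$ \emph{occurs} in a
complex $F$ if it is a composition factor of some $\mc H^k(F)|_{\mc O}$. The
pair $(\mc O,\mc L)$ is \emph{clean} if $\mc{IC}(\mc O,\mc L)$ has zero stalks
outside $\mc O$. This holds whenever $j_!\mc L\cong j_*\mc L$.

\subsection{Pretty good primes}
Let $(\mathbf X,\Phi,\mathbf Y,\Phi^\vee)$ be the root datum of $G$. The
hypotheses of Theorem~\ref{main}, in force throughout, are the following.

\begin{assume}\label{assume}\leavevmode
\begin{enumerate}
\item The prime $\ell$ is \emph{pretty good}: for each $\Phi_1\subset\Phi$,
neither $\mathbf X/\mb Z\Phi_1$ nor $\mathbf Y/\mb Z\Phi_1^\vee$ has
$\ell$-torsion.
\item The field $\Bbbk$ is \emph{big enough}: it is a splitting field for
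$A_L(x)$ whenever $L$ is a Levi subgroup and $x\in\mf l$ is nilpotent.
\end{enumerate}
\end{assume}

Both conditions pass to Levi subgroups. The first passes to every connected
reductive subgroup of maximal rank. Taking $\Phi_1=\Phi$, it shows that $\ell$
divides neither $|Z/Z^\circ|$ nor $|\pi_1([G,G])|$. It also implies that each
$|A_L(x)|$ is prime to $\ell$ \cite[Lemmas~2.1 and~2.2]{AHJR}.

\subsection{The functors}
A parabolic subgroup $P=LU$ is \emph{graded} if it contains
$\chi(\mb C^\times)$. We then choose its Levi factor $L$ to contain
$\chi(\mb C^\times)$, which determines $L$ up to $P_0$-conjugacy. Let
$\pi:\mf p_n\to\mf l_n$ be the projection and
$\mu:G_0\times^{P_0}\mf p_n\to\mf g_n$ the action map, which is proper. For
$N\in D(\mf l_n)$, let $\widetilde N$ be the $G_0$-equivariant complex on
$G_0\times^{P_0}\mf p_n$ corresponding to the $P_0$-equivariant complex
$\pi^*N$. Put
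\[
\Ind^{\mf g}_{\mf p}N=\mu_!\widetilde N,\qquad
\Res^{\mf g}_{\mf p}F=\pi_!(F|_{\mf p_n}).
\]
Induction is transitive, by base change. Since $\mu_!=\mu_*$ and
$\pi^!=\pi^*[2\dim\mf u_n]$, we have
\begin{equation}\label{adj}
\Hom^k(F,\Ind^{\mf g}_{\mf p}N)\cong
\Hom^{k-2\dim\mf u_n}(\Res^{\mf g}_{\mf p}F,N).
\end{equation}
The functors $\Ind^G_P$ and $\Res^G_P$ between the nilpotent cones $\ms N_L$
and $\ms N_G$ are defined in the same way, for any parabolic subgroup, using
$G\times^P(\ms N_L+\mf u)$.

\subsection{Cuspidal pairs}
Put $\mb K=\overline{\mb Q}_\ell$. Consider pairs $(C,\mc G)$, where
$C\subset\ms N_G$ is an orbit and $\mc G$ is an irreducible $G$-equivariant
$\mb K$-local system on $C$. Such a pair is \emph{cuspidal} if
$\Res^G_P\mc{IC}(C,\mc G)=0$ for all $P\ne G$. Let
\[
I=\bigoplus_{P\ne G}\ \bigoplus_{(C,\mc G)}\Ind^G_P(j_!\mc G),
\]
where $P=LU$ is taken up to conjugacy and $(C,\mc G)$ runs over the cuspidal
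pairs for $L$. A nilpotent element $x$ is \emph{distinguished} if every torus
in $G^x$ lies in $Z$.

\begin{theorem}[Lusztig]\label{char0}
Let $(C,\mc G)$ be a pair for $G$, with coefficients in $\mb K$.
\begin{enumerate}
\item If $(C,\mc G)$ is cuspidal, the elements of $C$ are distinguished.
\item The stalks of $I$ vanish in odd degrees, and $\mc G$ occurs in $I$ if
and only if $(C,\mc G)$ is not cuspidal.
\end{enumerate}
\end{theorem}

\begin{proof}[References]
Part (1) is \cite[Proposition~2.8]{Lu1}. Cuspidal pairs over $\mb K$ are clean
\cite[Theorem~23.1]{Lu2}. So, by the generalized Springer correspondence
\cite[Theorem~6.5]{Lu1}, $I$ is a sum of even shifts of non-cuspidal simple
perverse sheaves, all of which appear. These have no odd stalks
\cite[Theorem~24.8]{Lu2}, and hence $I|_C$ is the sum of its shifted
cohomology sheaves. They also have no morphisms of any degree to a cuspidal
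simple perverse sheaf \cite[Theorem~3.5]{RR}. Thus for cuspidal $(C,\mc G)$ we
have $\Hom^*(I|_C,\mc G)=\Hom^*(I,j_*\mc G)=0$, and $\mc G$ does not occur.
\end{proof}

By Assumption~\ref{assume}, modular reduction is a bijection
$\rho\mapsto\bar\rho$ from the irreducible representations of $A_L(x)$ over
$\mb K$ to those over $\Bbbk$. The Brauer character of $\bar\rho$ is the
character of $\rho$. We write $\mc G\mapsto\bar{\mc G}$ for the corresponding
bijection on local systems, and call $(C,\bar{\mc G})$ \emph{$0$-cuspidal} if
$(C,\mc G)$ is cuspidal.

\begin{definition}
As in \cite{Ch}, a pair in $\ms I(\mf g_n)$ is \emph{cuspidal} if it has the
form $(C\cap\mf g_n,\bar{\mc G}|_{C\cap\mf g_n})$ with $(C,\bar{\mc G})$
$0$-cuspidal. A \emph{basic complex} is a complex
$\Ind^{\mf g}_{\mf p}(j_!\mc L)$, where $P$ is a graded parabolic subgroup,
possibly $G$, and $(\mc O,\mc L)\in\ms I(\mf l_n)$ is cuspidal.
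\end{definition}

By transitivity, induction takes basic complexes to basic complexes. The
graded counterpart of $I$ is the finite sum
\[
K=\bigoplus_{P\ne G}\ \bigoplus_{(\mc O,\mc L)}
\Ind^{\mf g}_{\mf p}(j_!\mc L)\in D(\mf g_n),
\]
where $P$ is graded and taken up to $G_0$-conjugacy, and $(\mc O,\mc L)$ runs
over the cuspidal pairs in $\ms I(\mf l_n)$.

\subsection{Parity sheaves}
A complex is \emph{$*$-even} (resp.\ \emph{$!$-even}) if its stalks (resp.\
costalks) vanish in odd degrees, and \emph{even} if it is both. A
\emph{parity complex} is one of the form $F\oplus F'[1]$ with $F,F'$ even.
Lemma~\ref{torus} will show that $H^*_{G_0}(\mc O,\mc L)$ vanishes in odd
degrees for every equivariant local system on an orbit in $\mf g_n$. Given
this, the following hold by \cite[\S2.2]{JMW}.
\begin{enumerate}
\item[(P1)] On a single orbit, an even complex is the sum of its shifted
cohomology sheaves.
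\item[(P2)] If $F$ is $*$-even and $F'$ is $!$-even, then
$\Hom^{\mathrm{odd}}(F,F')=0$.
\item[(P3)] For $(\mc O,\mc L)\in\ms I(\mf g_n)$ there is at most one
indecomposable parity complex $\mc E(\mc O,\mc L)$ with support
$\overline{\mc O}$ that extends $\mc L[\dim\mc O]$. Every parity complex is a
sum of shifts of these \emph{parity sheaves}.
\end{enumerate}

\section{Lemmas on stabilizers}\label{stab}

Fix $x\in\mf g_n$ and let $\mc O$ be its $G_0$-orbit. By the graded
Jacobson--Morozov theorem \cite[3.3]{Lu3}, there is an $\mf{sl}_2$-triple
$(x,h,f)$ with $h\in\mf g_0$ and $f\in\mf g_{-n}$. Let $\chi'$ be the
cocharacter of $G_0$ with derivative $h$, and let $R$ be the centralizer of
the triple in $G$. Then $R=G^x\cap G^h$ is reductive, and $G^x$ is the
semidirect product of $R$ and a unipotent normal subgroup
\cite[Chapter~3]{CM}. Both factors are normalized by $\chi$, so $G_0^x$ is the
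semidirect product of $R_0$ and a unipotent group. The cocharacter
\[
\sigma(t)=\chi'(t)^n\chi(t)^{-2}
\]
takes values in $R_0$. Its centralizer in $R$ is $R_0$, which is therefore
reductive.

A cocharacter $\lambda$ of $G_0$ defines a graded parabolic subgroup $Q=MV$,
where $\mf m$ is the zero weight space of $\lambda$ and $\mf v$ is the sum of
the positive weight spaces. It is proper if $\lambda$ is not central in $G$.

\begin{lemma}\label{dichotomy}\leavevmode
\begin{enumerate}
\item If $x$ is distinguished, then $\mc O$ is open in $\mf g_n$, $G_0^x=R$,
$R^\circ=Z^\circ$, and $A_{G_0}(x)=A_G(x)$.
\item Otherwise $R_0$ has a cocharacter $\lambda$, not central in $G$, whose
parabolic subgroup $Q$ satisfies $[\mf q_0,x]=\mf q_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the parabolic subgroup of $\sigma$. Then $\mf q_0$ is the part of
$\mf g_0$ of $h$-weight $\ge0$, and $\mf q_n$ is the part of $\mf g_n$ of
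$h$-weight $\ge2$. Hence $[\mf q_0,x]=\mf q_n$ by $\mf{sl}_2$-theory. If
$\sigma$ is not central, then $x$ is not distinguished and we take
$\lambda=\sigma$.

Suppose $\sigma$ is central. Then $[\mf g_0,x]=\mf g_n$, so $\mc O$ is open.
Also $G_0=G^h$, so $G_0^x=R=R_0$. If $x$ is distinguished, (1) follows. If
not, $R$ has a cocharacter $\lambda$ that is not central in $G$. The
surjection $\operatorname{ad}x:\mf g_0\to\mf g_n$ preserves $\lambda$-weights,
which gives (2).
\end{proof}

So the distinguished elements of $\mf g_n$, if there are any, form the unique
open orbit. By Theorem~\ref{char0}(1), restriction is therefore a bijection
from the $0$-cuspidal pairs whose orbit meets $\mf g_n$ to the cuspidal pairs
in $\ms I(\mf g_n)$.

In the next two lemmas, $S$ is a maximal torus of $R_0$ and $\mc L$ is any
equivariant local system on $\mc O$.

\begin{lemma}\label{torus}
The order of $A_{G_0}(x)$ is prime to $\ell$, and the restriction map
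\[
H^*_{G_0}(\mc O,\mc L)\longrightarrow H^*_S(\pt)\otimes\mc L_x
\]
is injective. In particular, $H^*_{G_0}(\mc O,\mc L)$ vanishes in odd degrees.
\end{lemma}

\begin{proof}
We claim that every finite abelian $\ell$-subgroup $E\subset R_0$ lies in a
torus of $R_0$. Since $\ell\nmid|\pi_1([G,G])|$, the centralizer in $G$ of an
element of $\ell$-power order is connected \cite[Corollary~2.16]{St}. It is
reductive of maximal rank, so $\ell$ is pretty good for it. Taking generators
of $E$ one at a time, we find that the centralizer $H$ of $E$ in $G$ is
connected and reductive, and that $\ell$ is pretty good for $H$. Hence $E$
lies in the identity component of the centre of $H$. This torus centralizes
$\chi$ and $(x,h,f)$, which proves the claim.

An element of order $\ell$ in $A_{G_0}(x)=R_0/R_0^\circ$ would lift to an
element of $\ell$-power order in $R_0$, so by the claim there is none.
Therefore
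\[
H^*_{G_0}(\mc O,\mc L)=
\bigl(H^*_{R_0^\circ}(\pt)\otimes\mc L_x\bigr)^{A_{G_0}(x)}.
\]
Borel's theorem \cite{Bo} says that if every elementary abelian
$\ell$-subgroup of a connected reductive group lies in a torus, then the
integral cohomology of its classifying space has no $\ell$-torsion. Thus
$H^*_{R_0^\circ}(\pt)$ lives in even degrees, as does $H^*(R_0^\circ/S)$. So
the spectral sequence of $BS\to BR_0^\circ$ degenerates, and
$H^*_{R_0^\circ}(\pt)\to H^*_S(\pt)$ is injective.
\end{proof}

Let $J\subset H^*_{G_0}(\pt)$ be the ideal generated by the Chern classes
$c_k(\mf g)$, $k>0$, of the $G_0$-module $\mf g$. Call an
$H^*_{G_0}(\pt)$-module \emph{$J$-torsion-free} if no nonzero element is
killed by all of $J$. This property is preserved by extensions.

\begin{lemma}\label{chern}
The module $H^*_{G_0}(\mc O,\mc L)$ is killed by $J$ if $x$ is distinguished,
and is $J$-torsion-free otherwise.
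\end{lemma}

\begin{proof}
The ring $H^*_S(\pt)=\operatorname{Sym}(X^*(S)\otimes\Bbbk)$ is a domain. By
Lemma~\ref{torus}, it suffices to show that $J$ maps to zero in this ring
exactly when $x$ is distinguished. The total Chern class of $\mf g$ maps to
$\prod(1+\alpha)$, the product over the weights of $S$ on $\mf g$. If $x$ is
distinguished, then $S=Z^\circ$ and all the weights are zero. Otherwise
$\dim S>\dim Z$ by Lemma~\ref{dichotomy}(2). As $\ell\nmid|Z/Z^\circ|$, the
torus $S$ then has more elements of order $\ell$ than $Z$ does. One of them
acts nontrivially on $\mf g$, so some $\alpha$ is nonzero modulo $\ell$, and
$\prod(1+\alpha)\neq1$.
\end{proof}

\section{Induction and restriction}\label{indres}

\subsection{Points that are not distinguished}

\begin{lemma}\label{local}
Let $x\in\mf g_n$ be non-distinguished, with orbit $\mc O$. Take $\lambda$ and
$Q=MV$ as in Lemma~\ref{dichotomy}(2), and let $Q^-=MV^-$ be the opposite
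parabolic subgroup.
\begin{enumerate}
\item For $F\in D(\mf g_n)$, the stalk of $F$ at $x$ is an even shift of
$(\Res^{\mf g}_{\mf q}F)_x$, and the costalk of $F$ at $x$ is an even shift of
$(\Res^{\mf g}_{\mf q^-}F)_x$.
\item For every $N\in D(\mf m_n)$, the complex $\Ind^{\mf g}_{\mf q}N$ is
supported in $\overline{\mc O}$. Each irreducible equivariant local system
$\mc L$ on $\mc O$ occurs in $\Ind^{\mf g}_{\mf q}N$ for some $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $x\in\mf m_n$ and $[\mf v_0,x]=\mf v_n$. So the orbit $V_0x$ is open
in $x+\mf v_n$. It is also closed, because $V_0$ is unipotent. Thus
$V_0x=x+\mf v_n$.

(1) The complex $F$ is constant on the affine space $x+\mf v_n$, so
\[
(\Res^{\mf g}_{\mf q}F)_x=R\Gamma_c(x+\mf v_n,F)=F_x[-2\dim\mf v_n].
\]
Put $\Sigma=x+\mf v_n^-$. The action map $G_0\times\Sigma\to\mf g_n$ is smooth
at $(1,x)$, since $[\mf g_0,x]\supset\mf q_n$, and it pulls $F$ back to
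$\underline{\Bbbk}\boxtimes F|_\Sigma$. Hence the costalks of $F$ and
$F|_\Sigma$ at $x$ differ by an even shift. Now $\lambda^{-1}$ contracts
$\Sigma$ linearly to $x$. For a complex equivariant under such a contraction,
the costalk at the fixed point is the compactly supported cohomology
\cite{Sp,Br}. So the costalk of $F|_\Sigma$ is
$R\Gamma_c(\Sigma,F)=(\Res^{\mf g}_{\mf q^-}F)_x$.

(2) The orbit $Q_0x$ is dense in $\mf q_n$, so
$G_0\mf q_n\subset\overline{\mc O}$. Let $N$ be the extension by zero of
$\mc L|_{M_0x}$. We have $\pi^{-1}(M_0x)=Q_0x$, and $Q_0^x=M_0^xV_0^x$ with
$V_0^x$ connected. Hence $\pi^*N$ is the extension by zero of
$\mc L|_{Q_0x}$, and
\[
(\Ind^{\mf g}_{\mf q}N)|_{\mc O}=\nu_!\nu^*\mc L,
\qquad \nu:G_0/Q_0^x\to G_0/G_0^x=\mc O.
\]
As $\nu$ is smooth and surjective, the trace maps the top cohomology sheaf of
$\nu_!\nu^*\mc L$ onto $\mc L$.
\end{proof}

\subsection{The Mackey filtration}

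\begin{lemma}\label{mackey}
Let $P=LU$ and $Q=MV$ be graded parabolic subgroups. Let $N=j_!\mc L$ for a
cuspidal pair $(\mc O,\mc L)\in\ms I(\mf l_n)$, and suppose that all proper
parabolic restrictions of $N$ vanish. Then
$\Res^{\mf g}_{\mf q}\Ind^{\mf g}_{\mf p}N$ is an iterated extension of even
shifts of basic complexes on $\mf m_n$.
\end{lemma}

\begin{proof}
By base change, this complex is the $!$-pushforward of $\widetilde N$ along
$\mu^{-1}(\mf q_n)\to\mf m_n$. Cut $\mu^{-1}(\mf q_n)$ into pieces according to
the finitely many $Q_0$-orbits on $G_0/P_0$. It suffices to show that each
piece contributes zero or an even shift of a basic complex.

Fix a maximal torus $T\subset M_0$. Each $Q_0$-orbit has a $T$-fixed point.
After conjugating $(P,L,N)$ by an element of $G_0$, we may thus assume that
the orbit is that of the base point and that $T\subset L$. The map from the
piece to $\mf m_n$ factors as
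\[
Q_0\times^{(Q\cap P)_0}(\mf q\cap\mf p)_n\xrightarrow{\ \theta\ }
M_0\times^{(M\cap P)_0}(\mf m\cap\mf p)_n\longrightarrow\mf m_n,
\]
where the smooth $M_0$-equivariant map $\theta$ is induced by $Q\to M$. Its
fibre over $[1,w]$ is
\[
V_0\times^{(V\cap P)_0}\bigl(w+(\mf v\cap\mf p)_n\bigr)\cong
\mb A^a\times\bigl(w+(\mf v\cap\mf l)_n\bigr)\times(\mf v\cap\mf u)_n,
\]
because $V_0\to V_0/(V\cap P)_0\cong\mb A^a$ has a section. On this fibre,
$\widetilde N$ is the pullback of $N$ through the middle factor. Hence, with
$b=a+\dim(\mf v\cap\mf u)_n$,
\[
(\theta_!\widetilde N)_{[1,w]}
=R\Gamma_c\bigl(\pi(w)+(\mf v\cap\mf l)_n,N\bigr)[-2b]
=(\Res^{\mf l}_{\mf l\cap\mf q}N)_{\pi(w)}[-2b].
\]
If $L\not\subset M$, then $L\cap Q$ is a proper parabolic subgroup of $L$, and
so $\theta_!\widetilde N=0$. If $L\subset M$, then $\mf v\cap\mf l=0$. In this
case the fibres of $\theta$ are affine spaces of dimension $b$, and
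$\widetilde N$ is the pullback under $\theta$ of the complex that defines
$\Ind^{\mf m}_{\mf m\cap\mf p}N$. The piece then contributes
$\Ind^{\mf m}_{\mf m\cap\mf p}N[-2b]$.
\end{proof}

\subsection{Euler characteristics at a distinguished point}
Let $x\in\mf g_n$ be distinguished, and put
$A=R/Z^\circ=A_{G_0}(x)=A_G(x)$. For a complex $B$ of $A$-modules and an
irreducible representation $\rho$ over the same field, put
\[
e_\rho(B)=\sum_k(-1)^k\dim\Hom_A(\rho,H^k(B)).
\]

\begin{lemma}\label{euler}
For every irreducible representation $\rho$ of $A$ over $\mb K$, we have
$e_{\bar\rho}(K_x)=e_\rho(I_x)$.
\end{lemma}

\begin{proof}
Consider a summand $\Ind^G_P(j_!\mc G)$ of $I$. Its stalk at $x$ is
$R\Gamma_c(Y,\mc F)$, where
\[
Y=\{gP\in G/P:\Ad(g^{-1})x\in C+\mf u\}
\]
and $\mc F$ is the $A$-equivariant local system obtained from $\mc G$. Let
$\bar{\mc F}$ be the one obtained from $\bar{\mc G}$. Push $\mc F$ forward to
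$Y/A$ and apply the exact functor $\Hom_A(\rho,-)$. The Euler characteristic
of a constructible sheaf depends only on the dimensions of its stalks, so
\begin{equation}\label{count}
e_\rho(R\Gamma_c(Y,\mc F))=\sum_d d\cdot\eu(Y_d/A),\qquad
Y_d=\{y:\dim\Hom_{A^y}(\rho,\mc F_y)=d\}.
\end{equation}
Here $\eu$ is the compactly supported Euler characteristic. Since
$\ell\nmid|A|$, the same formula holds for $\bar\rho$ and $\bar{\mc F}$, with
the same sets $Y_d$.

The group $\mb C^\times$ acts on $Y$ through $\chi$, because $C+\mf u$ is
stable under scaling. This action commutes with $A$. Along a
$\mb C^\times$-orbit, the group $A^y$ and its representation $\mc F_y$ are
constant, so each $Y_d$ is stable. A complex variety on which $\mb C^\times$
acts without fixed points has $\eu=0$. Thus we may replace each $Y_d$ in
\eqref{count} by its fixed locus, and we obtain
\[
e_\rho(R\Gamma_c(Y,\mc F))=e_{\bar\rho}(R\Gamma_c(Y^\chi,\bar{\mc F})).
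\]

The fixed locus $(G/P)^\chi$ is the set of graded conjugates of $P$. It is a
disjoint union of closed $G_0$-orbits $G_0/P'_0$, one for each $G_0$-class of
such conjugates $P'=L'U'$. Transport $(C,\mc G)$ to a pair $(C',\mc G')$ for
$L'$. The part of $Y$ in $G_0/P'_0$ is
\[
\{gP_0':\Ad(g^{-1})x\in(C'\cap\mf l'_n)+\mf u'_n\}.
\]
This is empty if $C'$ misses $\mf l'_n$. Otherwise $(C',\bar{\mc G}')$
restricts to a cuspidal pair $(\mc O',\mc L')$, and the compactly supported
cohomology of this part is $(\Ind^{\mf g}_{\mf p'}j_!\mc L')_x$. As we run
over the summands of $I$, each summand of $K$ arises exactly once.
\end{proof}

\section{Existence of parity sheaves}\label{existence}

\subsection{The induction}

\begin{theorem}\label{induction}\leavevmode
\begin{enumerate}
\item[(a)] If $(\mc O,\mc L)\in\ms I(\mf g_n)$ is cuspidal, then all proper
parabolic restrictions of $j_!\mc L$ vanish, and $j_!\mc L\cong j_*\mc L$.
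\item[(b)] Every basic complex is even.
\item[(c)] For every $(\mc O,\mc L)\in\ms I(\mf g_n)$, the parity sheaf
$\mc E(\mc O,\mc L)$ exists, and a shift of it is a summand of a basic
complex.
\end{enumerate}
\end{theorem}

\begin{proof}
By induction on $\dim G$, assume the theorem for the Levi factor $M$ of every
proper graded parabolic subgroup. By (c) and induction on supports, the basic
complexes then generate $D(\mf m_n)$ under shifts, cones and direct summands.

\medskip\noindent
\emph{Step 1: $K$ has even stalks and costalks at all non-distinguished
points, and $\Hom^{\mathrm{odd}}(K,K)=0$.}

Let $Q\ne G$ be a graded parabolic subgroup. By Lemma~\ref{mackey} and the
inductive hypotheses (a) and (b), $\Res^{\mf g}_{\mf q}K$ is $*$-even.
Lemma~\ref{local}(1) now gives the first assertion. Next, $K$ is a sum of
complexes $\Ind^{\mf g}_{\mf q}N$ with $Q\ne G$ and $N$ even. So the second
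assertion follows from \eqref{adj} and (P2).

\medskip\noindent
\emph{Step 2: $K$ is even. If $\mf g_n$ has a distinguished orbit $\mc O$,
then an irreducible local system $\mc L$ on $\mc O$ occurs in $K$ exactly when
$(\mc O,\mc L)$ is not cuspidal.}

By Step 1 we may assume that $\mc O$ exists. Let $x\in\mc O$. The group
$Z^\circ$ acts trivially on all the varieties and local systems used to define
$K$, so $K$ comes from a $G_0/Z^\circ$-equivariant complex. The stabilizer of
$x$ in $G_0/Z^\circ$ is the finite group $A$, of order prime to $\ell$. Hence
$j^*K$ is a direct sum of shifted irreducible local systems. By
Lemma~\ref{chern}, $J$ kills $\Hom^*(j^*K,j^*K)$.

For a locally closed union $W$ of non-distinguished orbits, with inclusion
$i$, put $B(W)=\Hom^*(i^*K,i^!K)$. We claim that $B(W)$ lives in even degrees
and is $J$-torsion-free. If $W$ is one orbit, then by Step~1 and (P1), $B(W)$
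is a sum of even shifts of modules $H^*_{G_0}(W,\mc L')$, and
Lemmas~\ref{torus} and~\ref{chern} apply. In general, choose an orbit $\mc O'$
open in $W$. By induction on the number of orbits, the long exact sequence for
this decomposition has no odd terms. It therefore reduces to
\[
0\to B(W\smallsetminus\mc O')\to B(W)\to B(\mc O')\to0,
\]
and the claim follows.

Now consider the exact sequence of $H^*_{G_0}(\pt)$-modules
\[
\Hom^*(K,K)\longrightarrow\Hom^*(j^*K,j^*K)\xrightarrow{\ \delta\ }
B(\mf g_n\smallsetminus\mc O)[1].
\]
The middle term is killed by $J$ and the last is $J$-torsion-free, so
$\delta=0$. By Step~1, $\Hom^{\mathrm{odd}}(j^*K,j^*K)=0$. Since $j^*K$ is a
sum of shifted local systems, \emph{no $\mc L$ occurs in it in both an even
and an odd degree.}

Let $\mc L$ correspond to the representation $\bar\rho$ of $A$, and let $m_+$
and $m_-$ be its total multiplicities in even and odd degrees. We have just
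seen that $m_+m_-=0$. By Lemma~\ref{euler}, $m_+-m_-=e_\rho(I_x)$. By
Theorem~\ref{char0}(2), this number is zero if $(\mc O,\mc L)$ is cuspidal and
positive if not. Hence $m_-=0$, and $m_+>0$ exactly when $(\mc O,\mc L)$ is
not cuspidal. As $\mc O$ is open, the costalks of $K$ on $\mc O$ are even as
well.

\medskip\noindent
\emph{Step 3: proof of (a) and (b).}

Let $(\mc O,\mc L)$ be cuspidal, so that $\mc O$ is the distinguished orbit.
For irreducible $\mc L'\not\cong\mc L$ on $\mc O$ we have
\[
\Hom^*(\mc L,\mc L')=H^*_{Z^\circ}(\pt)\otimes\Hom_A(\mc L_x,\mc L'_x)=0,
\]
because $A$ acts trivially on $Z^\circ$. So Step~2 gives
$\Hom^*(j_!\mc L,K)=\Hom^*(\mc L,j^*K)=0$. Let $Q=MV$ be a proper graded
parabolic subgroup and $N$ a basic complex on $\mf m_n$. Then
$\Ind^{\mf g}_{\mf q}N$ is a summand of $K$, and \eqref{adj} gives
$\Hom^*(\Res^{\mf g}_{\mf q}j_!\mc L,N)=0$. These $N$ generate $D(\mf m_n)$,
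so $\Res^{\mf g}_{\mf q}j_!\mc L=0$.

By Lemma~\ref{local}(1), the costalks of $j_!\mc L$ vanish outside $\mc O$.
That is, $j_!\mc L\cong j_*\mc L$. This proves (a) and shows that $j_!\mc L$
is even. All other basic complexes are summands of $K$, so (b) follows from
Step~2.

\medskip\noindent
\emph{Step 4: proof of (c).}

By (b) and (P3), it suffices to find a basic complex that is supported in
$\overline{\mc O}$ and in which $\mc L$ occurs. If $\mc O$ is distinguished,
then $\overline{\mc O}=\mf g_n$. We take $j_!\mc L$ if the pair is cuspidal,
and otherwise a summand of $K$ provided by Step~2.

If $\mc O$ is not distinguished, take $Q=MV$ as in Lemma~\ref{local}. The
objects $N\in D(\mf m_n)$ such that $\mc L$ does not occur in
$\Ind^{\mf g}_{\mf q}N$ form a class closed under shifts, cones and summands.
By Lemma~\ref{local}(2), this class is not all of $D(\mf m_n)$. So it omits
some basic complex $N$. Then $\Ind^{\mf g}_{\mf q}N$ is basic, it is supported
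in $\overline{\mc O}$, and $\mc L$ occurs in it.
\end{proof}

\subsection{Induction preserves parity}

\begin{proof}[Proof of Theorem~\ref{main}]
For a cuspidal pair, Theorem~\ref{induction}(a) gives
$\mc{IC}(\mc O,\mc L)=j_!\mc L[\dim\mc O]$. This complex is indecomposable,
and it is parity by (b), which proves (1). In view of (1), part (3) is (c).

For (2), apply (c) and (P3) to a Levi factor $L$. Every parity complex on
$\mf l_n$ is a sum of shifts of summands of basic complexes. By transitivity,
the same is true of its induction to $\mf g_n$. That induction is therefore
parity, by (b).
\end{proof}

\section{An example and an application}\label{examples}

\begin{example}
Let $G$ be of type $G_2$, with $\ell\geq5$ and $n=2$, and let $\chi$ come from
a subregular $\mf{sl}_2$-triple. Then $G_0\cong GL_2$, and $\mf g_2$ is the
space of binary cubics. A cubic $x$ with distinct roots is distinguished, and
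$A=\mf S_3$ permutes its roots. The only proper Levi subgroups with a
$0$-cuspidal pair are the maximal tori. For a graded Borel subgroup, $\mf b_2$
is the space of cubics vanishing to order at least $k$ at a given point of
$\mb P^1$, and each $k=0,\dots,4$ arises. The fibre $\mu^{-1}(x)$ is $\mb P^1$
for $k=0$, three points for $k=1$, and empty otherwise. So the sign
representation is the only one missing from $K_x$. It gives the cuspidal pair,
and Step~3 turns its absence into cleanness.
\end{example}

\begin{corollary}\label{mautner}
Under Assumption~\ref{assume}, every $0$-cuspidal pair $(C,\bar{\mc G})$ on
$\ms N_G$ is clean.
\end{corollary}

\begin{proof}
Grade $\mf g$ by an $\mf{sl}_2$-triple through $x\in C$ and take $n=2$. Then
$(C,\bar{\mc G})$ restricts to a cuspidal pair $(\mc O,\mc L)$ on $\mf g_2$.
The parabolic subgroup $P$ with Lie algebra $\mf g_{\ge0}$ contains $G^x$, and
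$Px=\mc O+\mf g_{\ge3}$ \cite[Chapters~3 and~4]{CM}. So the inclusion $j$ of
$C$ factors as
\[
C\cong G\times^P(\mc O+\mf g_{\ge3})\xrightarrow{\ u\ }
G\times^P\mf g_{\ge2}\xrightarrow{\ p\ }\ms N_G,
\]
with $u$ an open embedding and $p$ proper. Locally on $G/P$, the map $u$ is the
product of $\mc O\hookrightarrow\mf g_2$ with a smooth variety, and
$\bar{\mc G}$ is the pullback of $\mc L$. By Theorem~\ref{induction}(a),
$u_!\bar{\mc G}\cong u_*\bar{\mc G}$. Applying $p_!=p_*$ gives
$j_!\bar{\mc G}\cong j_*\bar{\mc G}$.
\end{proof}

\begin{remark}
Mautner's conjecture asserts the same for all rather good primes. In
\cite[\S1.3]{AHJR} it is reduced to quasi-simple simply connected groups of
types $B$, $C$ and $D$ with $\ell$ odd, and \cite{AC} records these types as
open in general. Odd primes are very good for these groups, hence pretty good
\cite{He}. So Corollary~\ref{mautner} completes the proof of the conjecture.
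The second conjecture of \cite{Ch}, on the parity of induced complexes on
$\ms N_G$, is neither used nor proved here.
\end{remark}

\end{document}
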